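\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\dR{{\mathbb R}}
\def\cK{{\mathcal K}}
\def\cU{{\mathcal U}}
\def\Re{\operatorname{Re}}
\def\arsinh{\operatorname{arsinh}}
\def\f{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A linear pencil approach to inversion on optimal grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 34A55, 41A21; Secondary 47A57, 47B36, 65L09.}
\keywords{Optimal grid, linear pencil, multipoint Pad\'e approximants, Szeg\H{o} class, Lanczos basis.}

\begin{abstract}
Rational interpolation of the Weyl function of $(\sigma u')'=s^2\sigma u$ on a half-line produces a three-point difference scheme. The method of optimal grids estimates $\sigma$ by dividing the coefficients of this scheme by those obtained for $\sigma\equiv1$. Using the multipoint Schur algorithm and its tridiagonal pencil, we prove that these estimates converge locally in $L^1$ for every $\sigma$ of the Szeg\H{o} class and all nodes $s_j\ge1$ with $\sum 1/s_j\to\infty$. No smoothness of $\sigma$ is required. We also find the asymptotic shape of the grid. As a consequence, the internal fields that the Lippmann--Schwinger--Lanczos method generates from boundary data converge to the true ones.
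\end{abstract}

\maketitle

\section{Introduction}

Stieltjes continued fractions link rational approximation to inverse spectral theory, and a family of numerical methods rests on this link. We begin by describing the basic one. Let $\sigma>0$ be such that $\sigma$ and $1/\sigma$ are integrable on every interval $(0,X)$, and write the equation $(\sigma u')'=s^2\sigma u$ as
\begin{equation}\label{sys}
u'=-s\sigma^{-1}v,\qquad v'=-s\sigma u,\qquad x\ge0 .
\end{equation}
For $\Re s>0$ there is, up to a factor, one nonzero solution with $\int_0^\infty(\sigma|u|^2+\sigma^{-1}|v|^2)\,dx<\infty$, the Weyl solution. The Weyl function $Z(s)=u(0)/v(0)$ is positive real: it is holomorphic with positive real part for $\Re s>0$ and real for $s>0$. If $\sigma\equiv1$ then $Z\equiv1$.

Suppose that $Z$ has been measured at positive nodes $s_1,\dots,s_N$. The nodes may depend on $N$, and a repeated node means that derivatives are measured too. These data are interpolated by exactly one fraction
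\begin{equation}\label{ladder}
Z_N(s)=\cfrac{1}{c_1s+\cfrac{1}{c_2s+\dots+\cfrac{1}{c_Ns}}},\qquad c_k>0 .
\end{equation}
The numbers $c_k$ are the coefficients of a staggered difference scheme for~\eqref{sys}. One would like to regard them as integrals of $\sigma$ (for odd $k$) and of $1/\sigma$ (for even $k$) over certain cells, but the fraction does not say where the cells are. Borcea and Druskin~\cite{BD02} proposed to take them from the homogeneous medium. Let $h_k$ be the coefficients of~\eqref{ladder} for $Z\equiv1$ and the same nodes. The points
\[
x_{-1}=x_0=0,\qquad x_k=x_{k-2}+h_k,
\]
form the optimal grid of~\cite{DK,IDK}. Define step functions
\[
\sigma_N^+=\frac{c_k}{h_k}\ \text{ on }(x_{k-2},x_k],\ k\text{ odd};\qquad
\sigma_N^-=\frac{c_k}{h_k}\ \text{ on }(x_{k-2},x_k],\ k\text{ even}.
\]

\noindent{\bf Optimal grid problem.} Do $\sigma_N^+$ and $\sigma_N^-$ converge to $\sigma$ and $1/\sigma$?
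\smallskip

The closest result is due to Borcea, Druskin and Knizhnerman~\cite{BDK}. They proved convergence for different data, the first eigenvalues and norming constants of a sufficiently smooth medium on a finite interval, by a perturbation analysis of an explicitly known grid. In impedance tomography the data are values of $Z$, and the corresponding grids are studied in~\cite{Ing,BDGM}. To the best of our knowledge, convergence for such data has remained unproved, even for smooth $\sigma$.

A second question arises when every node is taken twice. Then $Z_N$ comes from the Galerkin method on the span of the Weyl solutions at the nodes. The Lanczos process gives an orthonormal basis $e_j$ of this span. The basis is unknown, but the coordinates of the Galerkin solutions in it are determined by the data. In~\cite{BDMMZ} the internal field is computed by attaching these coordinates to the basis $e_j^0$ of the homogeneous medium. The Lippmann--Schwinger--Lanczos method~\cite{DMZ} is built on this substitution.
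\smallskip

\noindent{\bf Internal field problem.} Do the fields so obtained converge to the true field?
\smallskip

In~\cite{BDMMZ,DMZ} the substitution is supported by computations and by analogy with~\cite{BDK}. For time-domain data, where causality is available, error bounds are given in~\cite{DMZ2}.

Our purpose is to answer both questions on the half-line. {\bf Throughout, we assume that}
\begin{equation}\label{nodes}
s_j\ge1,\qquad L:=\sum_{j=1}^N\frac1{s_j}\to\infty\quad(N\to\infty),
\end{equation}
{\bf and that $\sigma$ belongs to the Szeg\H{o} class}, which means that
\begin{equation}\label{szego}
\int_\dR\frac{\log\Re Z(i\omega)}{1+\omega^2}\,d\omega>-\infty .
\end{equation}
Any fixed positive lower bound for the nodes is reduced to $1$ by rescaling $x$. By a theorem of Bessonov and Denisov~\cite{BeD}, condition~\eqref{szego} is equivalent to
\begin{equation}\label{BeD}
\sum_{n=0}^\infty\int_n^{n+2}\!\!\int_n^{n+2}\left(\frac{\sigma(x)}{\sigma(y)}+\frac{\sigma(y)}{\sigma(x)}-2\right)dx\,dy<\infty .
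\end{equation}
So it restricts $\sigma$ only at infinity. We will prove that
\[
\sigma_N^\pm\to\sigma^{\pm1}\ \text{ in }L^1(0,X),\qquad
\sum_j(\psi,e_j)\,e_j^0\to\sqrt\sigma\,\psi\ \text{ in }L^2(0,\infty)
\]
for every $X>0$ and every $\psi\in L^2(\sigma\,dx)$.

The approach is taken from Derevyagin's work on Nevanlinna--Pick problems~\cite{D}. There the multipoint Schur algorithm is encoded in a tridiagonal pencil with a positive matrix $J$, and the interpolants become resolvent matrix elements of $J^{-1/2}HJ^{-1/2}$. The numbers $c_k$ describe the tridiagonal form of this last matrix. We read that form from its far end and obtain polynomials orthogonal with respect to a rational weight. The Schur algorithm shows that this weight differs from the weight of the homogeneous medium by a factor whose entropy is bounded independently of the nodes. Such a factor is too weak to move the grid.

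Section~2 contains the algorithm and the pencil, and Section~3 the orthogonality relations and the entropy bound. In Section~4 we construct an explicit model grid and bound the geometric mean of the $c_k$ from below. Section~5 bounds from above the depth reached by the first $k$ cells. The two problems are solved in Sections~6 and~7.

\section{The multipoint Schur algorithm and its linear pencil}

For positive real functions it is convenient to use the Schur step in the form given by Richards~\cite{Ri}.

\begin{proposition}\label{schur}
Let $Z$ be positive real, with $\Re Z(i\omega)>0$ on a set of positive measure. Then there are numbers $r_j>0$ and a positive real function $Y$ such that
\begin{equation}\label{lft}
Z=\frac{\widehat QY+Q}{\widehat PY+P},\qquad
\begin{pmatrix}\widehat Q&Q\\ \widehat P&P\end{pmatrix}=M_1\cdots M_N,\qquad
M_j=\begin{pmatrix}s&r_js_j\\ s_j/r_j&s\end{pmatrix}.
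\end{equation}
\end{proposition}
\begin{proof}
Put $Y_0=Z$, $r_j=Y_{j-1}(s_j)$, and
\[
\frac{Y_j-r_j}{Y_j+r_j}=\frac{s+s_j}{s-s_j}\cdot\frac{Y_{j-1}-r_j}{Y_{j-1}+r_j}.
\]
By the Schwarz lemma the right side is holomorphic and bounded by $1$. Its boundary modulus is less than $1$ wherever $\Re Y_{j-1}>0$. Hence $Y_j$ inherits the assumptions made on $Z$. Solving for $Y_{j-1}$ gives the linear fractional map with matrix $M_j$, and we take $Y=Y_N$.
\end{proof}

The polynomials $P,\widehat Q$ are monic of degree $N$ and have the parity of $N$. The polynomials $Q,\widehat P$ have degree $N-1$ and the opposite parity. All four are positive for $s>0$, and
\begin{equation}\label{det}
\widehat QP-Q\widehat P=\prod_{j=1}^N(s^2-s_j^2).
\end{equation}
Let $(Q_j,P_j)^\top$ be the second column of $M_1\cdots M_j$, and let $d_j=(r_{j+1}s_{j+1}/(r_js_j))^{1/2}$. Eliminating the first column, we see that both $P_j$ and $Q_j$ satisfy
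\begin{equation}\label{rec}
P_{j+1}=(1+d_j^2)\,s\,P_j-d_j^2(s^2-s_j^2)P_{j-1},
\end{equation}
with $P_0=1$, $P_1=s$, $Q_0=0$, $Q_1=r_1s_1$. Introduce the $N\times N$ matrices
\[
J=\begin{pmatrix}1&d_1&&\\ d_1&1+d_1^2&d_2&\\ &d_2&1+d_2^2&\ddots\\ &&\ddots&\ddots\end{pmatrix},\quad
H=\begin{pmatrix}0&d_1s_1&&\\ -d_1s_1&0&d_2s_2&\\ &-d_2s_2&0&\ddots\\ &&\ddots&\ddots\end{pmatrix}.
\]
The matrix $J$ is a unit lower bidiagonal matrix times its transpose, so $J>0$. We write $\mathbf e=(1,0,\dots,0)^\top$.

\begin{proposition}\label{pencil}
The function $Z_N=Q/P$ has the representation
\begin{equation}\label{mfun}
Z_N(s)=r_1s_1\left((s+J^{-\frac12}HJ^{-\frac12})^{-1}J^{-\frac12}\mathbf e,\,J^{-\frac12}\mathbf e\right)
\end{equation}
and an expansion~\eqref{ladder} with $c_k>0$. It is the only odd rational function of degree at most $N$ that vanishes at $\infty$ and interpolates $Z$ at the nodes. Under~\eqref{nodes}, $Z_N\to Z$ locally uniformly for $\Re s>0$.
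\end{proposition}
\begin{proof}
By~\eqref{rec}, $P=\det(sJ+H)$, and $Q/(r_1s_1)$ is the minor obtained by deleting the first row and column. Cramer's rule gives~\eqref{mfun}. The matrix $J^{-1/2}HJ^{-1/2}$ is real and skew-symmetric, so the zeros of $P$ are imaginary. By~\eqref{det}, $P$ and $Q$ are then coprime, and therefore $J^{-1/2}\mathbf e$ is a cyclic vector. Orthonormalizing its Krylov sequence, we get a skew-symmetric tridiagonal matrix with off-diagonal entries $\pm\beta_k\ne0$. This yields~\eqref{ladder} with $1/c_1=r_1s_1(J^{-1}\mathbf e,\mathbf e)$ and $c_kc_{k+1}=\beta_k^{-2}$.

The interpolation property follows from
\[
Z-Z_N=\frac{Y\prod_j(s^2-s_j^2)}{P(\widehat PY+P)} .
\]
The difference of two odd interpolants has $2N$ zeros $\pm s_j$ and a numerator of degree less than $2N$, which proves uniqueness. Lastly, $(1+Z)^{-1}-(1+Z_N)^{-1}$ is bounded by $1$ and vanishes at the nodes. It is thus bounded by $\prod_j|s-s_j|/|s+s_j|$, which tends to zero locally uniformly by~\eqref{nodes}.
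\end{proof}

\begin{remark}
With $\lambda=is$ and $z_j=is_j$, formulas~\eqref{rec} and~\eqref{mfun} are, up to normalization, those of~\cite{D} for a symmetric measure; see also~\cite{DZ}. Nothing in this section is claimed as new.
\end{remark}

\section{Orthogonality relations and the entropy bound}

Put
\[
W(s)=\prod_{j=1}^N(s+s_j),\qquad E=P+Q,\qquad w(\omega)=\left|\frac{W(i\omega)}{E(i\omega)}\right|^2 .
\]
The monic polynomial $E$ has no zeros in $\Re s\ge0$, since $Q/P$ is positive real and irreducible. For $Z\equiv1$ we have $r_j=1$ and $E=W$. Define polynomials $y_k$ of degree $N-k$ by
\begin{equation}\label{yk}
y_{k-1}=c_k\,s\,y_k+y_{k+1},\qquad y_N=1,\quad y_{N+1}=0 .
\end{equation}
Then $Z_N=y_1/y_0$ and $y_0+y_1=c_1\cdots c_N\,E$. Set
\[
\f_k=\frac{y_k}{y_0+y_1},\qquad \Gamma_k=(c_1\cdots c_k)^2c_{k+1}.
\]
The next statement is a form of the duality between a Jacobi matrix and its reversal (cf.~\cite{dBS}).

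\begin{proposition}\label{orth}
Let $0\le k<N$. Then
\begin{equation}\label{min}
\pi\Gamma_k=\min\left\{\int_\dR\left|\frac{r(i\omega)}{W(i\omega)}\right|^2w\,d\omega:\ r\text{ monic},\ \deg r=N-k-1\right\}.
\end{equation}
Moreover, for $s>0$ and every complex polynomial $r$ with $\deg r<N-k$,
\begin{equation}\label{kernel}
\left|\frac{r(s)}{E(s)}\right|^2\le\frac{\f_k(s)\f_{k+1}(s)}{\pi s}\int_\dR\left|\frac{r(i\omega)}{W(i\omega)}\right|^2w\,d\omega .
\end{equation}
\end{proposition}
\begin{proof}
Let $D=\operatorname{diag}(c_1,\dots,c_N)$, and let $B$ have $1$ on the superdiagonal, $-1$ on the subdiagonal and zeros elsewhere. The matrix $R(s)=(sD+B+\mathbf e\mathbf e^\top)^{-1}$ has denominator $y_0+y_1$, and~\eqref{yk} says that $R\mathbf e=\f:=(\f_1,\dots,\f_N)^\top$. On the imaginary axis,
\[
R+R^*=2R\,\mathbf e\mathbf e^\top R^*=2\f\f^* .
\]
Since $R$ is holomorphic for $\Re s\ge0$ and $sR(s)\to D^{-1}$, the principal value of $\int R(i\omega)\,d\omega$ is $\pi D^{-1}$. Consequently,
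\[
\int_\dR\f_j(i\omega)\overline{\f_l(i\omega)}\,d\omega=\frac{\pi}{c_j}\,\delta_{jl},\qquad 1\le j,l\le N .
\]
The functions $r/E$ with $\deg r<N-k$ form the span of $\f_{k+1},\dots,\f_N$. For monic $r$ of degree $N-k-1$ the coefficient of $\f_{k+1}$ is $c_1\cdots c_{k+1}$, which gives~\eqref{min}. By~\eqref{yk} we have $s\sum_{j>k}c_j\f_j^2=\f_k\f_{k+1}$, so~\eqref{kernel} is the Cauchy--Schwarz inequality.
\end{proof}

The medium enters these extremal problems only through $w$, and we control $w$ by means of the remainder $Y$ in~\eqref{lft}. For $s>0$ write
\[
\langle g\rangle_s=\frac1\pi\int_\dR\frac{s\,g(\omega)}{s^2+\omega^2}\,d\omega,\qquad
\Lambda=\langle w\rangle_1,\qquad
\cK(s)=\left\langle\log\frac{|1+Z(i\omega)|^2}{4\Re Z(i\omega)}\right\rangle_{\!s}.
\]
The function $\cK$ does not depend on the nodes. It is nonnegative, and it is finite by~\eqref{szego}. By dominated convergence,
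\begin{equation}\label{Ksmall}
\cK(s)=o(s),\qquad s\to\infty .
\end{equation}

\begin{proposition}\label{entropy}
For every choice of nodes and all $s\ge1$,
\begin{equation}\label{ent1}
\frac{W(s)^2}{E(s)^2}=\exp\langle\log w\rangle_s\ge\frac{\Lambda}{s}\,e^{-\cK(s)},
\end{equation}
\begin{equation}\label{ent2}
\langle\log^+(\Lambda/w)\rangle_s\le\cK(s)+2\log(1+s).
\end{equation}
\end{proposition}
\begin{proof}
Let $F=(\widehat P+\widehat Q)/E$. The parities and~\eqref{det} give, a.e.\ on the imaginary axis,
\[
\Re F=w,\qquad \Re Z=\frac{|W|^2\Re Y}{|\widehat PY+P|^2}.
\]
As $F$ is bounded for $\Re s\ge0$, it is positive real and $F(s)=\langle w\rangle_s$. From $(1+Z)(\widehat PY+P)=E(1+FY)$ we get
\[
\frac{4\Re Z}{|1+Z|^2}=\frac{4w\Re Y}{|1+FY|^2}.
\]
The function $1+FY=F\cdot(1/F+Y)$ is outer, being a product of two positive real functions. Also $\langle\log\Re Y\rangle_s\le\log Y(s)$ by Jensen's inequality. Hence
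\[
-\cK(s)\le\langle\log w\rangle_s+\log\frac{4Y(s)}{(1+F(s)Y(s))^2}\le\langle\log w\rangle_s-\log F(s).
\]
Comparison of Poisson kernels gives $1/s\le F(s)/\Lambda\le s$. Since $W/E$ is outer, \eqref{ent1} follows. For~\eqref{ent2}, write $\log^+(\Lambda/w)=\log^+(w/\Lambda)-\log(w/\Lambda)$ and use $\langle\log^+(w/\Lambda)\rangle_s\le\log(1+F(s)/\Lambda)$.
\end{proof}

\begin{remark}
The difference $\log\langle w\rangle_s-\langle\log w\rangle_s$, which we have bounded by $\cK(s)$, is the entropy function used in~\cite{BeD}.
\end{remark}

\section{The model grid}

For $a\ge0$ define
\[
\kappa(a)=\sum_{j=1}^N\frac{s_j}{\sqrt{s_j^2+a^2}},\qquad
T(a)=\sum_{j=1}^N\frac{s_j}{\sqrt{s_j^2+a^2}\,\bigl(a+\sqrt{s_j^2+a^2}\bigr)} .
\]
Both functions decrease to zero, $\kappa(0)=N$, $T(0)=L$, and $T'(a)=\kappa'(a)/a$. Besides,
\begin{equation}\label{Tprop}
a^2T(a)\text{ increases},\qquad
T(a)\ge\frac12\sum_j\frac{s_j}{s_j^2+a^2}\ge\frac{L}{2(1+a^2)} .
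\end{equation}
For real $t\in(0,N]$ let $a_t$ solve $\kappa(a_t)=t$. Then $T(a_t)=\int_0^td\tau/a_\tau$, and integration by parts gives
\begin{equation}\label{Psi}
\Psi(t):=\int_0^t\log\frac2{a_\tau}\,d\tau=t\log\frac2{a_t}-\sum_j\arsinh\frac{s_j}{a_t},\qquad t<N .
\end{equation}
The model grid consists of the points
\[
z_0=0,\qquad z_k=\eta_1+\dots+\eta_k,\qquad\text{where}\quad \log(2\eta_k)=\Psi(k)-\Psi(k-1).
\]
With $1/a_0=0$ we have $1/a_{k-1}\le\eta_k\le1/a_k$. So the steps $\eta_k$ increase, and
\begin{equation}\label{zT}
|z_k-T(a_k)|\le1/a_k .
\end{equation}

Let $\nu_a$ be the arcsine measure $d\omega/(\pi\sqrt{a^2-\omega^2})$ on $(-a,a)$. Recall that for $\Re s>0$
\begin{equation}\label{arcs}
\int\log|s-i\omega|\,d\nu_a(\omega)=\log\frac{|s+\sqrt{s^2+a^2}|}{2},\qquad |s+\sqrt{s^2+a^2}|\ge\max(a,|s|),
\end{equation}
and that the integral is at least $\log(a/2)$ for every complex $s$, with equality on $[-ia,ia]$. Hence the function
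\[
G_k(s)=\int_0^k\log\frac{|s+\sqrt{s^2+a_t^2}|}{a_t}\,dt
\]
satisfies
\begin{equation}\label{Gk}
G_k(s)\ge\log^+(\eta_k|s|)\quad(\Re s>0),\qquad G_k(s)\le s\,T(a_k)\quad(s>0).
\end{equation}
The following trial polynomials exist for arbitrary positive nodes.

\begin{proposition}\label{trial}
For $1\le k<N$ there is a monic polynomial $R_k$ of degree $N-k$, with imaginary zeros, such that for $\Re s>0$
\[
\log|R_k(s)/W(s)|=\Psi(k)-G_k(s)+\Delta_k(s),
\]
\begin{equation}\label{Delta}
|\Delta_k(s)|\le\log\left(1+\frac{2a_k}{\Re s}\right),\qquad
|\Delta_k(s)-\Delta_k(1)|\le\log\frac{(2+|s|)^2}{\min(1,\Re s)} .
\end{equation}
If $a_k\ge1$, at least $\frac2\pi(T(1)-T(a_k))-1$ of its zeros lie in $[-i,i]$.
\end{proposition}
\begin{proof}
We claim that
\begin{equation}\label{Wrep}
\log W(s)=\int_0^N\log\frac{s+\sqrt{s^2+a_t^2}}{2}\,dt .
\end{equation}
Both sides are $N\log s+o(1)$ as $s\to+\infty$. Their derivatives agree, because
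\[
\int_0^\infty\frac{1}{\sqrt{s^2+a^2}}\,\frac{s_j\,a\,da}{(s_j^2+a^2)^{3/2}}=\frac1{s+s_j}.
\]
The measure $\nu=\int_k^N\nu_{a_t}\,dt$ lives on $[-a_k,a_k]$, has mass $N-k$ and has no atoms. Choose $\omega_l$ with $\nu((-\infty,\omega_l])=l-\frac12$ and put $R_k(s)=\prod_{l=1}^{N-k}(s-i\omega_l)$. By~\eqref{arcs} and~\eqref{Wrep}, $\Delta_k(s)$ is the integral of $\log|s-i\omega|$ against $\sum_l\delta_{\omega_l}-\nu$. This signed measure has total mass zero, and its distribution function is bounded by $\frac12$. So its integrals are bounded by half the variation of the integrand.

On $[-a_k,a_k]$ the function $|s-i\omega|$ has at most two intervals of monotonicity, and the ratio of its extreme values is at most $1+2a_k/\Re s$. This is the first bound. The point $(s-i\omega)/(1-i\omega)$ runs once round a circle. Its modulus lies between $(1+|s-1|/\Re s)^{-1}$ and $1+|s-1|$, which gives the second bound. Finally, $\nu_a([-1,1])\ge2/(\pi a)$ for $a\ge1$, so that $\nu([-1,1])\ge\frac2\pi(T(1)-T(a_k))$.
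\end{proof}

\begin{remark}
The $a_t$ are the Mhaskar--Rakhmanov--Saff numbers of the weight $1/|W|$, and $R_k$ discretizes its equilibrium measure~\cite{ST}. Mixtures of arcsine laws such as $\nu$ are familiar from~\cite{BR} and, in connection with slowly varying recurrence coefficients, from~\cite{KVA}.
\end{remark}

We now place the coefficients on the model grid. On $(z_{k-1},z_k]$, $1\le k<N$, put
\[
\alpha_N=\frac{c_{k'}}{2\eta_k},\qquad\beta_N=\frac{c_{k''}}{2\eta_k},
\]
where $k'$ is the odd and $k''$ the even member of $\{k,k+1\}$.

\begin{proposition}\label{geom}
Let $X>0$. For large $N$ there are an index $K<N$ and a point $z^*\in(z_{K-1},z_K]$ such that
\[
a_K\to\infty,\qquad X\le T(a_K)\le4X+o(1),\qquad
\liminf_{N\to\infty}\int_0^{z^*}\log(\alpha_N\beta_N)\,dx\ge0 .
\]
\end{proposition}
\begin{proof}
Define $A$ by $T(A)=X$. By~\eqref{Tprop}, $L\le2X(1+A^2)$, so $A\to\infty$. The average of the densities of $\nu_a$ over $A/2\le a\le A$, with the weight $a\,da$, is at most $8/(3\pi A)$. By~\eqref{ent2} and~\eqref{Ksmall} there is therefore $b\in[A/2,A]$ with
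\begin{equation}\label{goodb}
\int\log^+(\Lambda/w)\,d\nu_b\le6\,\langle\log^+(\Lambda/w)\rangle_A=o(A).
\end{equation}
By~\eqref{Tprop}, $X\le T(b)\le4X$. Put $K=\lceil\kappa(b)\rceil$. For each fixed $a>0$ we have $\kappa(a)-\kappa(b)\ge a(T(a)-T(b))\to\infty$. Hence $a_K\to\infty$, and in particular $K<N$. Also $0\le T(a_K)-T(b)\le1/a_K$. This proves the first two assertions.

Let $S_k=\log(\Gamma_k/\Lambda)-2\Psi(k)$. On $(z_{k-1},z_k]$ we have
\[
\log(\alpha_N\beta_N)=\log\frac{c_kc_{k+1}}{4\eta_k^2}=S_k-S_{k-1}.
\]
We bound $S_0,\dots,S_{K-1}$ from above and $S_K$ from below, taking $N$ so large that $L\ge1$ and $a_K\ge2$.

Let $1\le k\le K$, so that $\eta_k\le1$, and let $s=1/L+i\omega$. Then $|R_k(i\omega)|\le|R_k(s)|$ and $|W(s)|\le e|W(i\omega)|$. From~\eqref{Gk} and~\eqref{Delta} we get
\[
\left|\frac{R_k(i\omega)}{W(i\omega)}\right|^2\le e^{2+2\Psi(k)}(1+2a_kL)^2\,\frac{2}{\eta_k^2(1+\omega^2)} .
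\]
Using $R_k$ in~\eqref{min}, together with $a_k\le1/\eta_k$, we obtain
\begin{equation}\label{up}
S_{k-1}\le7+2\log(L/\eta_k).
\end{equation}

Next, restrict the integral in~\eqref{min} to $(-b,b)$ and apply Jensen's inequality with respect to $\nu_b$. In view of~\eqref{arcs}, this gives
\[
\log\Gamma_K\ge(2K+1)\log\frac2b-2\sum_j\arsinh\frac{s_j}{b}+\int\log w\,d\nu_b .
\]
Here $0\le K-\kappa(b)<1$, and $\Psi(K)\le\Psi(\kappa(b))$ because $a_K\ge2$. Thus~\eqref{Psi} and~\eqref{goodb} yield
\begin{equation}\label{low}
S_K\ge-3\log b-\int\log^+(\Lambda/w)\,d\nu_b\ge-o(A).
\end{equation}

Put $\eta_0^*=0$ and $\eta_k^*=\min(\eta_k,1/b)\le2/A$. Then $\eta^*_k=\eta_k$ for $1\le k<K$. With $z^*=z_{K-1}+\eta_K^*$, summation by parts and~\eqref{up}, \eqref{low} give
\begin{align*}
\int_0^{z^*}\log(\alpha_N\beta_N)\,dx&=\eta_K^*S_K-\sum_{k=1}^K(\eta_k^*-\eta_{k-1}^*)S_{k-1}\\
&\ge-o(1)-\int_0^{2/A}\left(7+2\log\frac Lt\right)dt .
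\end{align*}
The last integral tends to zero, since $L=O(A^2)$.
\end{proof}

\section{The underlying canonical systems}

For a measurable function $p:[0,\infty)\to[0,1]$ consider the system
\begin{equation}\label{can}
\frac{du}{dt}=-s(1-p)v,\qquad\frac{dv}{dt}=-s\,p\,u .
\end{equation}
Its Weyl function is $u(0)/v(0)$ for the solution with $\int_0^\infty(p|u|^2+(1-p)|v|^2)\,dt<\infty$. We need the continuity theorem of Krein and de Branges.

\begin{theorem}[{see \cite{Ka} and \cite[Chapter~5]{Rem}}]\label{KdB}
If the Weyl functions of $p_N$ converge to that of $p$ locally uniformly for $\Re s>0$, then $\int_0^tp_N\to\int_0^tp$ locally uniformly in $t$. In that case, for each $s$, solutions of~\eqref{can} with convergent initial values converge locally uniformly in $t$.
\end{theorem}

The substitution $t(x)=\int_0^x(\sigma+1/\sigma)$ turns~\eqref{sys} into~\eqref{can} with $p=\sigma/(\sigma+1/\sigma)$. The fraction~\eqref{ladder} is a Weyl function as well. Put $t_k=c_1+\dots+c_k$ and $c_{N+1}=\infty$, and let $p_N$ be $1$ on $(t_{k-1},t_k]$ for odd $k$ and $0$ for even $k$. By~\eqref{yk}, the Weyl function of $p_N$ is $Z_N$. Its Weyl solution $(u_N,v_N)$, normalized by $u_N(0)+v_N(0)=1$, takes the values $\f_k$ and $\f_{k+1}$ at $t_k$, the odd index belonging to $u_N$.

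Define the depth $\xi_k$ by $t(\xi_k)=t_k$. Theorem~\ref{KdB} applies by Proposition~\ref{pencil}. Since $0<p<1$ a.e., it follows that for every $X$
\begin{equation}\label{mesh}
\max\{c_{k+1}:\ \xi_k\le X\}\to0 .
\end{equation}

\begin{proposition}\label{depth}
If $K=K_N$ satisfies $a_K\to\infty$ and $T(a_K)\to X'<\infty$, then $\limsup\xi_K\le X'$.
\end{proposition}
\begin{proof}
The trial polynomials in~\eqref{up} lose a power of $L$, which we cannot afford here. So we fix $\delta\in(0,\frac12)$ and apply Proposition~\ref{trial} to the nodes $s_j-\delta$, marking the corresponding objects with a tilde. Note that $\widetilde W(s+\delta)=W(s)$. From $s_j-\delta\ge(1-\delta)s_j$ we get $\tilde a_t\ge(1-\delta)a_t$, and hence
\[
\widetilde T(\tilde a_K)\le\frac{T(a_K)}{1-\delta}.
\]
The first inequality in~\eqref{Tprop} gives $\widetilde T(1)\ge L/10\to\infty$. Thus, for large $N$, the polynomial $\widetilde R_K$ has a monic cubic factor $q$ with zeros in $[-i,i]$. Put
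\[
r(s)=e^{-\widetilde\Psi(K)-\widetilde\Delta_K(1)}\,\frac{\widetilde R_K(s+\delta)}{q(s+\delta)} .
\]
By~\eqref{Gk} and the second bound in~\eqref{Delta}, there is $C$, depending only on $\delta$, such that
\[
\left|\frac{r(i\omega)}{W(i\omega)}\right|^2\le\frac{C}{1+\omega^2},\qquad
\left|\frac{r(s)}{W(s)}\right|^2\ge\frac{e^{-2(s+\delta)\widetilde T(\tilde a_K)}}{C s^{10}}\quad(s\ge1).
\]
Insert $r$ into~\eqref{kernel} and use~\eqref{ent1}. The factor $\Lambda$ cancels, and we find
\begin{equation}\label{below}
\f_K(s)\f_{K+1}(s)\ge\frac1{C^{2}s^{10}}\exp\left(-\frac{2(s+\delta)T(a_K)}{1-\delta}-\cK(s)\right),\qquad s\ge1 .
\end{equation}

Suppose that $\xi_K\ge\xi$ along a subsequence, and fix $s\ge1$. By~\eqref{can} the product $u_Nv_N$ does not increase. So the left side of~\eqref{below} is at most $(u_Nv_N)(t(\xi))$. By Theorem~\ref{KdB} this tends to $(uv)(\xi)$, where $(u,v)$ is the Weyl solution of~\eqref{sys} with $u(0)+v(0)=1$. Since
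\[
(uv)'=-s(\sigma u^2+\sigma^{-1}v^2)\le-2s\,uv,
\]
we have $(uv)(\xi)\le e^{-2s\xi}$. Compare this with~\eqref{below} and let $s\to\infty$. By~\eqref{Ksmall} we get $\xi\le X'/(1-\delta)$, and $\delta$ was arbitrary.
\end{proof}

\section{Convergence of the reconstructions}

Proposition~\ref{geom} bounds a geometric mean from below, and Proposition~\ref{depth} bounds the corresponding arithmetic mean from above. The two bounds coincide, and this forces strong convergence.

\begin{theorem}\label{main}
Let~\eqref{nodes} and~\eqref{szego} hold. Then for every $X>0$
\begin{equation}\label{conv}
\int_0^X\left(|\sigma_N^+-\sigma|+|\sigma_N^--\sigma^{-1}|\right)dx\to0 .
\end{equation}
Moreover, $x_k-z_k\to0$ and $\xi_k-z_k\to0$ uniformly over all $k$ with $z_k\le X$.
\end{theorem}
\begin{proof}
We first work on the model grid. Apply Proposition~\ref{geom} with $X+1$ in place of $X$. It suffices to argue along subsequences, so we may assume that $T(a_K)\to X'\ge X+1$. Then $z^*\to X'$ by~\eqref{zT}, and $\limsup\xi_K\le X'$ by Proposition~\ref{depth}. Put $\chi=\xi_k$ on $(z_{k-1},z_k]$. For each continuous $g>0$ we have, uniformly in $z\le z^*$,
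\begin{equation}\label{weak}
\int_0^z\frac{\alpha_N}{g\circ\chi}\,dx=\int_0^{\chi(z)}\frac\sigma g\,dx+o(1),\qquad
\int_0^z\beta_N\,(g\circ\chi)\,dx=\int_0^{\chi(z)}\frac g\sigma\,dx+o(1).
\end{equation}
Indeed, regard $g$ as a function of $t$. By~\eqref{mesh}, the left sides differ by $o(1)$ from the integrals of $p_N/g$ and $(1-p_N)g$ over $(0,t(\chi(z)))$, and Theorem~\ref{KdB} applies to these.

Let $\Phi(y)=y-1-\log y\ge(\sqrt y-1)^2$. Given $\varepsilon\in(0,1)$, choose a continuous $g>0$ with
\begin{equation}\label{g}
\int_0^{X'+1}\left(\Phi\Bigl(\frac\sigma g\Bigr)+\Phi\Bigl(\frac g\sigma\Bigr)\right)dx=\int_0^{X'+1}\left(\frac\sigma g+\frac g\sigma-2\right)dx\le\varepsilon .
\end{equation}
To find $g$, truncate $\sigma$ from above and below and approximate the result by continuous functions with the same bounds. By~\eqref{weak} and Proposition~\ref{geom},
\begin{multline}\label{key}
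\int_0^{z^*}\left(\Phi\Bigl(\frac{\alpha_N}{g\circ\chi}\Bigr)+\Phi\bigl(\beta_N\,(g\circ\chi)\bigr)\right)dx\\
\le2\xi_K+\varepsilon-2z^*-\int_0^{z^*}\log(\alpha_N\beta_N)\,dx+o(1)\le\varepsilon+o(1).
\end{multline}
Since $|y-1|\le\Phi(y)+2\sqrt{\Phi(y)}$, for large $N$ each of the four arguments of $\Phi$ in~\eqref{g} and~\eqref{key} is within $C\sqrt\varepsilon$ of $1$ in $L^1$. Here $C$ depends only on $X'$. Now~\eqref{weak} gives $|\chi(z)-z|\le2C\sqrt\varepsilon+o(1)$. As $\chi$ does not depend on $\varepsilon$, we conclude that $\chi(z)-z\to0$ uniformly.

It follows that $(g\circ\chi)/g\to1$ uniformly. Hence, for large $N$, the ratio $\alpha_N/\sigma$ is within $O(\varepsilon^{1/4})$ of $1$ outside a subset of $(0,X)$ of measure $O(\varepsilon^{1/4})$. Thus $\alpha_N\to\sigma$ in measure. Also $\int_0^X\alpha_N\to\int_0^X\sigma$, by~\eqref{weak} with $g=1$. Scheff\'e's lemma gives the first of the following relations, and the second is obtained in the same way:
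\begin{equation}\label{model}
\alpha_N\to\sigma,\qquad\beta_N\to1/\sigma\qquad\text{in }L^1(0,X)\text{ for every }X .
\end{equation}

It remains to pass to the optimal grid. Let $\alpha_N^0,\beta_N^0$ correspond to the homogeneous medium. By~\eqref{model} they tend to $1$ in every $L^1(0,X)$. The maps
\[
\tau_+(z)=\frac{h_1}2+\int_0^z\alpha_N^0\,dx,\qquad\tau_-(z)=\int_0^z\beta_N^0\,dx
\]
therefore converge to the identity locally uniformly. They send $z_k$ to $x_k$ for odd and even $k$, respectively, so $x_k-z_k\to0$. Moreover, $(\sigma_N^+\circ\tau_+)\tau_+'=\alpha_N$, whence
\begin{equation}\label{change}
\int_{h_1/2}^{\tau_+(X)}|\sigma_N^+-\sigma|\,dx=\int_0^X|\alpha_N-(\sigma\circ\tau_+)\tau_+'|\,dz .
\end{equation}
For large $N$ the map $f\mapsto(f\circ\tau_+)\tau_+'$ is a contraction from $L^1(0,X+1)$ to $L^1(0,X)$. Its values converge to $f$ when $f$ is continuous, and hence for every $f$. So~\eqref{change} tends to zero. The interval $(0,h_1/2)$ contributes at most $c_1/2+\int_0^{h_1/2}\sigma\to0$. The function $\sigma_N^-$ is treated likewise, using $\tau_-$.
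\end{proof}

Consider a radial conductivity $\gamma(r)$ in the unit disc, bounded above and away from zero, and put $\sigma(x)=\gamma(e^{-x})$. The eigenvalue of the Dirichlet-to-Neumann map on the $j$th Fourier mode is $j/Z(j)$. So the first $N$ nonzero eigenvalues are interpolation data with $s_j=j$.

\begin{corollary}
Suppose that $\int_0^1|\gamma(r)-\gamma_0|^2\,dr/r<\infty$ for some constant $\gamma_0$. Then the reconstructions $\sigma_N^+(-\log r)$ from the first $N$ eigenvalues converge to $\gamma$ in $L^1(r_0,1)$ for every $r_0>0$. If $k/N\to\theta\in(0,1)$, the grid radius $e^{-x_k}$ tends to $1-\theta^2$.
\end{corollary}
\begin{proof}
Conditions~\eqref{nodes} and~\eqref{BeD} hold, so Theorem~\ref{main} applies. Riemann sums give $\kappa(Na)/N\to\sqrt{1+a^2}-a$. Hence $N/a_{\theta N}\to2\theta/(1-\theta^2)$ and $T(a_k)\to-\log(1-\theta^2)$. Now use~\eqref{zT}.
\end{proof}

\begin{remark}
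The condition $L\to\infty$ is necessary. For $Z\equiv1$, expanding~\eqref{ladder} at $s=0$ and using $P+Q=W$ gives $x_N=L$. Without the condition, the grid would not exhaust the half-line.
\end{remark}

\section{Convergence of the internal fields}

In this section $N=2n$, and the nodes are $n$ distinct numbers, each taken twice. For $s>0$ let $u_s$ be the Weyl solution with $-(\sigma u_s')(0)=1$, so that $u_s(0)=Z(s)/s$. We work in the real space $L^2(\sigma\,dx)$. The functions $u_s$ span a dense subspace, since the Weyl--Titchmarsh transform takes them to the functions $\lambda\mapsto(\lambda+s^2)^{-1}$.

Let $\cU_n$ be the span of the $u_s$ at the nodes. Define an operator $A_n$ on $\cU_n$ and a vector $b_n\in\cU_n$ by
\[
(A_n\psi_1,\psi_2)=\int_0^\infty\sigma\psi_1'\psi_2'\,dx,\qquad(b_n,\psi)=\psi(0).
\]
The Galerkin solution is $u_{n,s}=(A_n+s^2)^{-1}b_n$. The Lanczos basis $e_1,\dots,e_n$ is obtained by orthonormalizing $b_n,-A_nb_n,A_n^2b_n,\dots$. For $\sigma\equiv1$ we denote it by $e_1^0,\dots,e_n^0$. The next statement is known (cf.~\cite{BDMMZ}), and we include its short proof.

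\begin{proposition}\label{gal}
The vector $b_n$ is cyclic, $u_{n,s}\to u_s$ in $L^2(\sigma\,dx)$, and
\begin{equation}\label{coord}
u_{n,s}=\sum_{j=1}^n\sqrt{c_{2j-1}}\,U_j(s)\,e_j,\qquad U_j=\frac{y_{2j-1}}{s\,y_0}.
\end{equation}
\end{proposition}
\begin{proof}
Green's formula gives
\[
\frac{Z(s)}s-u_{n,s}(0)=\int_0^\infty\sigma\left((u_s'-u_{n,s}')^2+s^2(u_s-u_{n,s})^2\right)dx .
\]
This function of $s$ is nonnegative and vanishes at the nodes, so it vanishes there at least twice. By Proposition~\ref{pencil}, $s\,u_{n,s}(0)=Z_N(s)\to Z(s)$. Hence $u_{n,s}\to u_s$, and $b_n$ is cyclic because $Z_N$ has degree $2n$. Eliminating the even indices from~\eqref{yk}, we get
\[
c_{2j-1}s^2U_j+\frac{U_j-U_{j+1}}{c_{2j}}+\frac{U_j-U_{j-1}}{c_{2j-2}}=\delta_{j1},\qquad U_{n+1}=0,
\]
where the third term is absent for $j=1$. In the unknowns $\sqrt{c_{2j-1}}\,U_j$ this system has the right side $c_1^{-1/2}\mathbf e$ and a Jacobi matrix with off-diagonal entries
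\begin{equation}\label{off}
-\bigl(c_{2j}\sqrt{c_{2j-1}c_{2j+1}}\bigr)^{-1}.
\end{equation}
The corresponding resolvent matrix element is $U_1=Z_N/s=((A_n+s^2)^{-1}b_n,b_n)$. It determines a Jacobi matrix with negative off-diagonal entries uniquely. So our matrix represents $A_n$ in the basis $e_j$, and~\eqref{coord} follows.
\end{proof}

\begin{theorem}\label{lsl}
Let~\eqref{nodes} and~\eqref{szego} hold. Then for every $\psi\in L^2(\sigma\,dx)$
\[
\sum_{j=1}^n(\psi,e_j)\,e_j^0\to\sqrt\sigma\,\psi\qquad\text{in }L^2(0,\infty).
\]
In particular, for every $s>0$ the field $\sum_j\sqrt{c_{2j-1}}\,U_j(s)\,e_j^0$, which depends only on the data, converges to $\sqrt\sigma\,u_s$ in $L^2(0,\infty)$.
\end{theorem}
\begin{proof}
Let $I_j=(x_{2j-3},x_{2j-1}]$, and define a contraction $\Pi_n:L^2(\sigma\,dx)\to L^2(0,\infty)$ by
\[
\Pi_n\psi=\sum_{j=1}^n(\psi,e_j)\,h_{2j-1}^{-1/2}\,\mathbf 1_{I_j}.
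\]
By~\eqref{coord}, $\Pi_nu_{n,s}=(\sigma_N^+)^{1/2}\,U_j$ on $I_j$. Theorem~\ref{KdB} shows that $U_j-u_s(\xi_{2j-1})\to0$ uniformly for bounded $\xi_{2j-1}$. Together with Theorem~\ref{main}, this gives $\Pi_nu_{n,s}\to\sqrt\sigma\,u_s$ in every $L^2(0,X)$. Since $\|\Pi_nu_{n,s}\|=\|u_{n,s}\|\to\|u_s\|$, the convergence holds in $L^2(0,\infty)$. By Proposition~\ref{gal} and density, $\Pi_n$ converges strongly to multiplication by $\sqrt\sigma$.

For $\sigma\equiv1$ this says that $\Pi_n^0\to I$ strongly. Then $(\Pi_n^0)^*\to I$ strongly too, because
\[
\|(\Pi_n^0)^*f-f\|^2\le2\|f\|^2-2(f,\Pi_n^0f).
\]
The first sum in the theorem is $(\Pi_n^0)^*\Pi_n\psi$ and the second is $(\Pi_n^0)^*\Pi_nu_{n,s}$, so both claims follow.
\end{proof}

The papers~\cite{BDMMZ,DMZ} use the Schr\"odinger form of the equation.

\begin{corollary}
Let $0\le q\in L^1(0,\infty)$, and let $\psi_s\in L^2(0,\infty)$ solve $-\psi''+q\psi+s^2\psi=0$ with $\psi'(0)=-1$. Under~\eqref{nodes}, the fields generated from $\psi_s(0)$ and its $s$-derivative at the nodes, with the reference potential $0$, converge to $\psi_s$ in $L^2(0,\infty)$ for every $s>0$.
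\end{corollary}
\begin{proof}
Let $y''=qy$, $y(0)=1$, $y'(0)=0$, and put $\sigma=y^2$. Then $\psi_s=\sqrt\sigma\,u_s$ and $\psi_s(0)=Z(s)/s$. The function $\rho=y'/y\ge0$ satisfies $\rho'+\rho^2=q$, so $\int\rho^2\le\int q$. Thus $(\log\sigma)'\in L^2$, which implies~\eqref{BeD}, and Theorem~\ref{lsl} applies.
\end{proof}

\begin{remark}
Some condition at infinity is needed in Theorem~\ref{main}. Take $\sigma=\cosh^2x$, so that $Z(s)=s/\sqrt{s^2+1}$, and let all $N=2n$ nodes equal $1$. Then $Z_N/s$ is the Pad\'e approximant of $(\lambda+1)^{-1/2}$ at $\lambda=s^2=1$. Its Jacobi matrix is therefore the identity plus twice that of the homogeneous medium. By~\eqref{off},
\[
c_{2j-1}c_{2j}^2c_{2j+1}=\tfrac14h_{2j-1}h_{2j}^2h_{2j+1}.
\]
So $\alpha_N\beta_N\le\frac12\alpha_N^0\beta_N^0$ on at least one of the model cells numbered $2j-1$ and $2j$. As the steps increase and are small, these cells fill at least $X/2-o(1)$ of $(0,X)$. Hence~\eqref{model} fails, and by~\eqref{change} and its analogue for $\sigma_N^-$, so does~\eqref{conv}.
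\end{remark}

\begin{remark}
A finite layer with an absorbing end is covered by our results, since it amounts to continuing $\sigma$ by a constant. A finite interval with a reflecting end, which is the setting of~\cite{BDK}, is not covered, because~\eqref{szego} fails there. We have also not treated complex nodes, pointwise convergence, or the two-dimensional schemes of~\cite{BDGM,BDMMZ}.
\end{remark}

\end{document}
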